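# Long time asymptotics at fixed coupling of a Brownian particle with feedback from a diffusive or anomalous field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian interface exchanging latent heat with a field obeys a nonlinear equation with long memory. Earlier work computed its long time fluctuations after sending the coupling to zero, which makes the equation linear. We keep the coupling fixed. When it is small, we prove a central limit theorem on the scale $\sqrt{\log t}$ for the diffusive field, and an invariance principle on the scale $t^{\gamma-1/2}$, $1/2<\gamma<1$, for the field driven by the fractional Laplacian. For the subdiffusive field, the localization found in the weak coupling limit fails at every positive coupling: the particle spreads at a polynomial rate.

## 1 Introduction

The system
$$
dX=\lambda\,dw+\alpha\langle\varphi_{X},h\rangle dt,\qquad dh=\tfrac12\Delta h\,dt-\varphi_{X}\,dX,\qquad X(0)=h(0)=0, \tag{1}
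$$
was studied by Bertini, Buttà, Presutti and Saada [3] as a model for a front $X(t)\in\mathbb R$ whose motion releases heat into a field $h$. Here $w$ is a Brownian motion, $\varphi$ is a probability density in the Schwartz class, $\varphi_X=\varphi(\cdot-X)$, and the equations are meant in the Itô sense. Ottobre [12] replaced the heat equation by anomalous diffusions. We consider these models in the mild form
$$
dX=\lambda^{\frac1{2\gamma}}dw+\lambda^{\frac1\gamma-1}\langle\varphi_X,h\rangle dt,\qquad h(t)=-\int_0^t\rho_{t-s}*\varphi_{X(s)}\,dX(s), \tag{2}
$$
where the probability density $\rho_t$ has Fourier transform
$$
\hat\rho_t(k)=e^{-t|k|^{1/\gamma}/2}\quad(\tfrac12\le\gamma<1),\qquad \hat\rho_t(k)=E_{2\gamma}(-k^2t^{2\gamma})\quad(0<\gamma<\tfrac12),
$$
and $E_{2\gamma}$ is the Mittag-Leffler function. For $\gamma=1/2$ this is (1) with $\alpha=\lambda$. For $\gamma>1/2$ and $\gamma<1/2$ it is, respectively, the Lévy-type superdiffusive system and the subdiffusive system of [12].

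Put $X_\lambda(t)=X(\lambda^{-1/\gamma}t)$ and $c(\gamma)=\rho_1(0)$. In [3, 12], $X_\lambda$ is approximated as $\lambda\to0$, for times up to a power of $|\log\lambda|$, by the solution $\xi$ of a linear Volterra equation. The variance of $\xi(t)$ is bounded for $\gamma<1/2$ and asymptotic to $\frac2\pi\log t$ for $\gamma=1/2$. For $\gamma>1/2$, the process $T^{1/2-\gamma}\xi(T\cdot)$ converges to
$$
\mathcal Z(t)=\frac{\sin\pi\gamma}{\pi c(\gamma)}\int_0^t(t-s)^{\gamma-1}dw(s).
$$
The related results for the phase field and Cahn–Hilliard equations [1, 2] also concern limits of vanishing noise. Romano and Gambassi [13] predict logarithmic fluctuations for a chemotactic particle by linearizing its memory.

These results leave open how the solution of (2) behaves as $t\to\infty$ for a given $\lambda$. We address that question. Since $\lambda$ is fixed, passing from $X$ to $X_\lambda$ only changes the unit of time.

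**Theorem 1.** *Let $1/2\le\gamma<1$ and suppose that $x\mapsto\langle\varphi_x,\varphi\rangle$ is nonincreasing on $\mathbb R_+$. There are $\lambda_0,C>0$ such that for each $\lambda\in(0,\lambda_0)$ there is a constant $D$, with $1\le D\le1+C\lambda^{(1-\gamma)/(4\gamma)}$, for which the following holds as $T\to\infty$.*

*(i) If $\gamma=1/2$ and $0<t_1<\dots<t_m$, the variables $X_\lambda(Tt_i)/\sqrt{\log T}$ converge jointly in law to independent centered Gaussians of variance*
$$\frac2\pi\,\frac{D}{(1-\lambda^2)^2}.$$

*(ii) If $\gamma>1/2$, then $T^{1/2-\gamma}X_\lambda(T\cdot)$ converges weakly in $\mathcal C(\mathbb R_+)$ to $\sqrt D\,\mathcal Z$.*

*In both cases all moments of the finite dimensional distributions converge.*

The assumption on $\varphi$ holds for every even unimodal density.

**Theorem 2.** *Let $0<\gamma<1/2$, let $\lambda>0$ and $\varphi$ be arbitrary, and put $\gamma_*=\min\{1/3,1-2\gamma\}$. There is $C$ such that for all $T,L\ge1$,*
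$$
E\sup_{x\in\mathbb R}\Big(\frac1T\int_0^T\mathbf 1_{\{|X(t)-x|\le L\}}dt\Big)^2\le CL\,T^{-\gamma_*}.
$$
*In particular $T^{-1}\int_0^TE X(t)^2dt\ge cT^{2\gamma_*}$ for some $c>0$ and all large $T$.*

Thus the limits $\lambda\to0$ and $t\to\infty$ can be exchanged for the heat equation and the fractional Laplacian, but not for the subdiffusive field. Some restriction on $\lambda$ is necessary in Theorem 1: for (1) with $\lambda=1$ the fluctuations are of order $t^{1/4}$ (Appendix B).

We do not claim that $\gamma_*$ is optimal. We also do not treat the third system of [12], defined by a fractional integral in time. Its kernel has a cusp at the origin, and power counting suggests that the Itô correction is then not negligible when $\gamma\le3/4$.

The main difficulty in Theorem 1 is that arbitrarily large bursts of noise eventually occur, and take the system far from its linearization. We first prove a pathwise modulus of continuity showing that the system recovers from every burst. This uses a two-point maximum principle, as in Ishii–Lions [10] and Kiselev–Nazarov–Volberg [11], together with a random corrector that absorbs the noise. We then couple two solutions so that their difference solves a linear equation, except at the times when the coupling fails. Couplings by a change of drift are familiar for equations with memory [6, 7]. Here they give a summable response to a change in the noise, and martingale projections in the manner of Hannan [9] lead to the limit theorem.

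Section 2 rewrites (2) as an equation for the path and states Theorem 3, on which Theorem 1 rests. Section 3 contains the estimates used in Section 4 to prove Theorem 3. Sections 5 and 6 prove Theorems 1 and 2. Appendix A derives the path equation, and Appendix B treats $\lambda=1$.

## 2 Notation and Results

Until the end of Section 5 we work under the assumptions of Theorem 1, with $\lambda$ small. Constants $C,c$ depend only on $\gamma$ and $\varphi$, and $C_q$ also on $q$. We write $O(\lambda^\infty)$ for a deterministic quantity that is $O(\lambda^m)$ for every $m$, uniformly in all time variables. The norm of $L^q(P)$, $q\ge2$, is $\|\cdot\|_q$, and that of $L^2(\mathbb R)$ is $\|\cdot\|$.

A *path* is a continuous function vanishing on $(-\infty,0]$. We set
$$\nabla_ry_t=y_t-y_{t-r},\qquad r_\lambda=r+\lambda^{1/\gamma}.$$
We use the parameters
$$
\nu=\frac{1+\gamma}4,\quad\kappa=\frac{1-\gamma}{8\gamma},\quad\varepsilon=\lambda^{1-\kappa},\quad\delta=\lambda^{\frac12+\kappa},\quad\eta=\lambda^{2\kappa}.
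$$
Note that $\nu<1/2$, $\lambda\le\varepsilon\le\delta\le\eta$, $\delta=\varepsilon\lambda^{(\nu-\gamma)/\gamma}$ and $\eta=\delta^2/\lambda\ge\lambda^{1/\gamma-1}$. Fix $\beta>0$ with $10\beta<\min\{1-\gamma,\gamma-\nu\}$, and also $10\beta<2\gamma-1$ if $\gamma>1/2$. Put $p=1+\beta$ and $\pi_n=(1+n)^{-p}$ for $n\ge0$. Then $\pi*\pi\le C\pi$.

Let $\theta=1-\lambda^2$ if $\gamma=1/2$, and $\theta=1$ otherwise. Define
$$
G(r,x)=\frac1{2\pi}\int\hat\rho_r(k)|\hat\varphi(\lambda k)|^2\cos(kx)\,dk,\qquad H(r,x)=\int_0^xG(r,z)dz,
$$
$$
g=-\theta\,\partial_rH,\qquad\tilde g=\frac{\lambda^2}2\mathbf 1_{\{\gamma>1/2\}}\partial_xG,\qquad f(t,x)=\frac{\lambda^2}2\int_t^\infty\partial_xG(r,x)dr.
$$
The last three functions are odd in $x$, and $f=-\lambda^2H$ when $\gamma=1/2$. By Appendix A, $Y=\lambda X_\lambda$ is the unique solution of
$$
dY=\lambda\,db+\mathcal B_t(Y)dt,\qquad\mathcal B_t(y)=-\int_0^\infty(g+\tilde g)(r,\nabla_ry_t)dr+f(t,y_t), \tag{3}
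$$
where $b$ is a Brownian motion. We denote its filtration by $(\mathcal F_t)$.

For $m\ge0$, the integral $\int|k|^m\hat\rho_r(k)|\hat\varphi(\lambda k)|^2dk$ is comparable to $r_\lambda^{-(m+1)\gamma}$. Hence, for $0\le j\le3$,
$$
\begin{gathered}
|\partial_x^jg|\le Cr_\lambda^{-1-j\gamma},\qquad|\partial_x^j\tilde g|\le C\lambda^2r_\lambda^{-(2+j)\gamma},\\
|\partial_x^jf|\le C\lambda^2t_\lambda^{1-(2+j)\gamma},\qquad|\partial_t\partial_xf|\le C\lambda^2t_\lambda^{-3\gamma}.
\end{gathered}\tag{4}
$$
In particular $\tilde g$ and $f$ contribute at most $C\lambda^{1/\gamma}$ to the drift. Moreover
$$
x\,g(r,x)\ge0\ \text{ for all }x,\qquad\partial_xg(r,x)\ge cr_\lambda^{-1-\gamma}\ \text{ for }|x|\le cr_\lambda^\gamma. \tag{5}
$$
The second inequality follows from its value at $x=0$ and (4). For the first, write $2H(r,x)=P(|r^\gamma U_1+\lambda U_2|\le x)$ for $x\ge0$, where $U_1,U_2$ are independent with densities $\rho_1$ and $z\mapsto\langle\varphi_z,\varphi\rangle$. This is nonincreasing in $r$ because $U_2$ is symmetric and unimodal.

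Put $a(r)=\partial_xg(r,0)$. The linear part of the memory and the remainder are
$$
\mathcal Ay(t)=\int_0^\infty a(r)\nabla_ry_t\,dr,\qquad R_t(y)=\int_0^\infty(g+\tilde g)(r,\nabla_ry_t)dr-\mathcal Ay(t).
$$
Equation (3) becomes
$$
dY+\mathcal AY\,dt=\lambda\,dV+f(t,Y_t)dt,\qquad V_t=b_t-\frac1\lambda\int_0^tR_s(Y)ds. \tag{6}
$$
The next theorem says that $dV$ acts as a white noise on large scales.

**Theorem 3.** *For small $\lambda$, every $q\ge2$ and every compactly supported $\phi\in L^2(\mathbb R_+)$,*
$$
\Big\|\int\phi\,d(V-b)\Big\|_q\le C_q\eta\|\phi\|. \tag{7}
$$
*Moreover there is $D\in[1,1+C\eta]$ with the following property. If such functions $\phi_T$, extended by zero, satisfy*
$$
\|\phi_T\|\to v,\qquad\sup_{|u|\le1}\|\phi_T(\cdot+u)-\phi_T\|\to0, \tag{8}
$$
*then $\int\phi_T\,dV$ converges in law, with all moments, to $N(0,Dv^2)$.*

## 3 Technical Lemmata

**Lemma 1.** *There is a completely monotone function $F$ with $F(0)=1$ such that, for paths $Z$ and $S$, the equation $dZ+\mathcal AZ\,dt=dS$ is equivalent to $Z_t=\int_0^tF(t-s)dS_s$, the integral being defined by parts. It satisfies*
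$$
F(t)\le C(1+t)^{\gamma-1},\qquad|F'(t)|\le Ct^{\gamma-2},\qquad\lim_{t\to\infty}t^{1-\gamma}F(t)=\frac{\sin\pi\gamma}{\pi\theta c(\gamma)}.
$$

*Proof.* The Laplace symbol of $\partial_t+\mathcal A$ is
$$
\Sigma(z)=z+\int_0^\infty(1-e^{-zr})a(r)dr=z+\theta z\int_0^\infty e^{-zr}G(r,0)dr.
$$
Since $a$ is a mixture of decaying exponentials, $\Sigma$ is a complete Bernstein function. Its reciprocal is therefore a Stieltjes function [14, Theorem 7.3]. As $\Sigma(z)/z\to1$ at infinity, $1/\Sigma$ is the Laplace transform of a completely monotone $F$ with $F(0)=1$.

We have $\Sigma(z)\ge cz^\gamma$ for $z\le1$. Monotonicity gives $tF(t)\le C/\Sigma(1/t)$, and convexity gives $|F'(t)|\le2F(t/2)/t$. Finally $\Sigma(z)\sim\theta c(\gamma)\Gamma(1-\gamma)z^\gamma$ as $z\to0$. The limit follows, as in [12], from the Tauberian theorem for monotone densities [4, XIII.5]. ∎

We set $F=0$ on $(-\infty,0)$, and call $[n,n+1]$ *block $n$*.

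We shall work with two noises $b,b'$ and a filtration $(\mathcal G_n)$. Both noises up to time $n$ are $\mathcal G_n$-measurable. Given $\mathcal G_n$, each has Brownian increments on block $n$, with arbitrary joint law. We also allow $b'$ to vanish on some initial blocks.

Define a path $A^b$ by
$$
A^b_t-A^b_n=\sup\sum_i\big(\lambda|b_{t_i}-b_{s_i}|-\varepsilon(t_i-s_i)_\lambda^\nu\big),\qquad t\in[n,n+1].
$$
The supremum is over finite, possibly empty, families of non-overlapping intervals $[s_i,t_i]\subset[n,t]$. Very short intervals give negative terms, so $A^b$ is finite and continuous. Put $A=A^b+A^{b'}$ and $\chi_n=2(A_{n+1}-A_n)$. Then $A$ is nondecreasing, and for $s\le t$ in one block,
$$
\lambda|b_t-b_s|\le A_t-A_s+\varepsilon(t-s)_\lambda^\nu. \tag{9}
$$

The *corrector* is the path $\psi$ defined on block $n$ as follows.

- If $\chi_n>0$, then $\psi_t=\psi_n+A_t-A_n+(t-n)\chi_n/2$, so that $\psi_{n+1}=\psi_n+\chi_n$.
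- If $\chi_n=0$, then $\psi$ is affine, with $\psi_{n+1}=\max_{m\le n}\big(\psi_m-\varepsilon(n+1-m)^\nu\big)_+$, where $m$ runs over integers.

Block $n$ is *good* if $\psi_n=\chi_n=0$, in which case $\psi$ vanishes on it. Any other block lies in a *zone*, meaning an interval of length at least two between consecutive integer zeros of $\psi$. Let $\ell_j$ be the length of the zone containing block $j$, with $\ell_j=0$ for a good block.

Let $j^+$ be the first integer zero of $\psi$ in $[j,\infty)$. Let $\Psi_j$ be the maximum of $\psi$ between its last integer zero in $[0,j]$ and time $j$. Finally, let $\bar b$ interpolate $b$ linearly between integers, and put
$$\zeta=\lambda(b-\bar b),\qquad e(r)=9\varepsilon r_\lambda^\nu.$$

**Lemma 2.** *(a) The functions $\psi_t+\varepsilon t$ and $\psi_t\pm\lambda\bar b_t+3\varepsilon t$ are nondecreasing. On block $j$ we have $\psi\le\ell_j^{1/2}$. For all $s\le t$,*
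$$
|\zeta_t-\zeta_s|\le\psi_t-\psi_s+e(t-s). \tag{10}
$$

*(b) For every $q$, $E\ell_j^q=O(\lambda^\infty)$, and $E[\ell_j^q|\mathcal G_j]\le O(\lambda^\infty)$ on $\{\psi_j=0\}$. Also*
$$
E[(j^+-j)^4|\mathcal G_j]\le C(1+\Psi_j/\lambda)^{11}. \tag{11}
$$

*Proof.* (a) By induction, $\psi_m\le\psi_n+\varepsilon(n-m)^\nu$ for integers $m\le n$. This gives the bound by $\ell_j^{1/2}$. It also shows that the slope of $\psi$ lies in $[-\varepsilon,0]$ when $\chi_n=0$.

By (9), $\lambda|b_{n+1}-b_n|\le\chi_n/2+2\varepsilon$, and the monotonicity statements follow. So does (10) within one block, with $4$ in place of $9$. For general $s,t$, split $[s,t]$ at its first and last integer, where $\zeta$ vanishes.

(b) The increment $A^b_{n+1}-A^b_n$ vanishes unless the $\nu$-Hölder seminorm of $b$ on the block exceeds $\lambda^{-\kappa}$. That event has probability $O(\lambda^\infty)$. The increment is a supremum of Gaussian variables of variance at most $\lambda^2$, and has median zero. By Gaussian concentration it exceeds $x$ with probability at most $e^{-x^2/2\lambda^2}$. Hölder's inequality gives
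$$E[e^{\chi_n/\lambda}\mathbf 1_{\{\chi_n>0\}}|\mathcal G_n]\le\varpi=O(\lambda^\infty).$$

Suppose that $\psi_{j+1},\dots,\psi_{j+L}>0$. Follow the definition of $\psi$ backwards from $j+L$ until an index $m\le j$ is reached. Each step either crosses one block with $\chi_n>0$ and contributes $\chi_n$, or has some length $d$ and contributes $-\varepsilon d^\nu$. By the first inequality in this proof, no step passes over an integer zero of $\psi$. Hence $\psi_m\le\Psi_j$.

Shorten the last step so that it ends at $j$. We obtain steps of total length $L$ whose contributions sum to more than $-\Psi_j$. For prescribed types and lengths $d_i$, apply the exponential Markov inequality. After summing over types, the conditional probability is at most $e^{\Psi_j/\lambda}\prod_iu(d_i)$, where
$$u(d)=e^{-\lambda^{-\kappa}d^\nu}+\varpi\mathbf 1_{\{d=1\}}.$$
Since $\sum_de^{d^\nu}u(d)=O(\lambda^\infty)$ and $\sum_id_i^\nu\ge L^\nu$, summing over lengths yields
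$$
P(\psi_{j+1},\dots,\psi_{j+L}>0\,|\,\mathcal G_j)\le O(\lambda^\infty)\,e^{\Psi_j/\lambda-L^\nu}.
$$
This proves both conditional estimates, as $4/\nu<11$. The unconditional one follows by summing over the starting point of the zone. ∎

**Lemma 3.** *Suppose that the path $Y$ satisfies $dY=\lambda\,db+(u_t-\mathcal K_t)dt$, where $\mathcal K_t=\int_0^\infty g(r,\nabla_rY_t)dr$ and $|u_t|\le\delta$. Then for all $t$ and $r\ge0$,*
$$
|\nabla_rY_t|\le C(\delta r_\lambda^\gamma+\psi_t). \tag{12}
$$
*The same holds with $b'$ in place of $b$.*

This applies to (3), also when $f$ is switched off at some time.

*Proof.* Note that $e(r)\le9\delta r_\lambda^\gamma$ and $\int_0^\infty r_\lambda^{-1-\gamma}e(r)dr\le C\delta$. Put $\tilde Y=Y-\zeta$ and
$$
\omega(d)=\Lambda\delta d_\lambda^\gamma,\qquad\Omega(d,M)=\omega(d)+M+40(M-\omega(d))_+.
$$
Here $\Lambda\ge36$ will be chosen below, so $e\le\omega/4$. Until then constants do not depend on $\Lambda$. By (10), it suffices to show that $|\tilde Y_t-\tilde Y_s|<\Omega(t-s,\psi_t+\psi_s)$ for all $s\le t$.

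If this fails, there are a first time $t$ and some $s=t-d<t$ at which equality holds. The non-strict inequality holds for all pairs of times up to $t$. Put $M=\psi_t+\psi_s$, and assume by symmetry that $\tilde Y_t-\tilde Y_s=\Omega(d,M)$.

Differentiate from the left in $t$, keeping $d$ fixed. The monotonicity statements of Lemma 2(a) and the continuity of $\mathcal K$ give
$$
\mathcal K_t-\mathcal K_s\le C\delta. \tag{13}
$$
We shall contradict this.

First, $M<2\omega(d)$. Otherwise choose $d'>d$ with $\omega(d')=4M$. By (10), $\psi_{s-d'}\le\psi_s+M$. Comparing both $\tilde Y_t$ and $\tilde Y_s$ with $\tilde Y_{s-d'}$ gives
$$\tilde Y_t-\tilde Y_s\le\omega(d+d')+\omega(d')+6M\le18M,$$
whereas $\Omega(d,M)\ge21M$. It follows from $M<2\omega(d)$ and (10) that
$$
\operatorname{osc}_{[s-r,t]}Y\le C(\omega(r)+\omega(d)),\qquad r\ge0. \tag{14}
$$

Next, $\Omega(d,M)-\Omega(d,M-z)\ge z-40z_-$. Compare the pair of times $(t,s)$ with $(t-r,s-r)$, $(t-r,s)$ and $(t,s-r)$, and use (10) to return from $\tilde Y$ to $Y$. This gives
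$$
\nabla_rY_t-\nabla_rY_s\ge-Ce(r)\qquad(r\ge0), \tag{15}
$$
$$
\max\{-\nabla_rY_t,\ \nabla_rY_s\}\le Ce(r)+C\omega(d)\,r/d_\lambda\qquad(r\le d/2). \tag{16}
$$

Let $\epsilon_0\in(0,1/2)$, and split the integral defining $\mathcal K_t-\mathcal K_s$ at $r_\lambda=\epsilon_0d_\lambda$. On the lower range we have $r\le\epsilon_0d$. By (16), (4) and the sign of $g$, this range contributes at least $-C\delta-C\epsilon_0^{1-\gamma}\Lambda\delta$.

On the upper range, (14) puts both increments in the region where $\partial_xg\ge cr_\lambda^{-1-\gamma}$, provided $\lambda$ is small in terms of $\epsilon_0$ and $\Lambda$. Let $L=L_0d_\lambda$ with $L_0\ge1$. By (15), the upper range contributes at least
$$
-C\delta+cL^{-1-\gamma}\int_L^{2L}(\nabla_rY_t-\nabla_rY_s)dr.
$$
The last integral equals
$$L(Y_t-Y_s)-\int_0^d(Y_{t-L-v}-Y_{t-2L-v})dv.$$
By (10), $Y_t-Y_s\ge\omega(d)/2$. By (14), the second term is at most $CL_0^{\gamma-1}L\omega(d)$ in absolute value. Fixing $L_0$ large, we find
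$$
\mathcal K_t-\mathcal K_s\ge(c-C\epsilon_0^{1-\gamma})\Lambda\delta-C\delta.
$$
Choose $\epsilon_0$ small and then $\Lambda$ large. This contradicts (13). ∎

We shall linearize the drift around a regularized path. Take $C_1$ such that (12) implies $|Y_n-Y_m|\le C_1(\delta(n-m)^\gamma+\psi_n)$ for integers $m<n$. Given any path $y$, put $z_n=0$ for $n\le0$. For $n\ge1$, let $z_n$ be the point closest to $y_n$ in
$$\bigcap_{m<n}\big[z_m-C_1\delta(n-m)^\gamma,\ z_m+C_1\delta(n-m)^\gamma\big].$$
This interval contains $z_{n-1}$. Let $\hat y$ be affine on blocks, with $\hat y_{n+1}=z_n$. Then $|\nabla_r\hat y_t|\le C\delta r^\gamma$, and $\hat y$ on block $n$ is determined by $y$ up to time $n$. Define
$$
\Theta_t(y)=\eta+\int_0^1r_\lambda^{-1-3\gamma}(\nabla_ry_t)^2dr+\sup_{r\ge0}\frac{|y_{t-r}-\hat y_{t-r}|}{(1+r)^\nu},
$$
$$
\mathcal D_t(Z)=\sup_{r\le1}|\nabla_rZ_t|+\int_1^\infty r^{-1-\gamma-3\beta}|\nabla_rZ_t|dr.
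$$
For two paths $y,y'$, write $\hat y^u=(1-u)\hat y+u\hat y'$ and set
$$
J(t,r)=\int_0^1\big[\partial_xg(r,\nabla_r\hat y^u_t)-a(r)\big]du,\qquad J_0(t)=-\int_0^1\partial_xf(t,\hat y^u_t)du,
$$
$$
\mathcal JZ(t)=\int_1^\infty J(t,r)\nabla_rZ_t\,dr+J_0(t)Z_t.
$$
By (4), for $r\ge1$ and $0\le d\le t/2$,
$$
\begin{aligned}
&|J(t,r)|\le C\eta r^{-1-\gamma},&&|J(t,r)-J(t-d,r)|\le C\eta\,d^\gamma r^{-1-2\gamma},\\
&|J_0(t)|\le C\eta(1+t)^{-\gamma},&&|J_0(t)-J_0(t-d)|\le C\eta(1+d)^\gamma(1+t)^{-2\gamma}.
\end{aligned}\tag{17}
$$
The next two lemmas remain true if $f$ is replaced by zero throughout.

**Lemma 4.** *For any paths $y,y'$, with $Z=y'-y$,*
$$
\mathcal B_t(y')-\mathcal B_t(y)=-(\mathcal A+\mathcal J)Z(t)+N_t,\qquad|N_t|\le C\big(\Theta_t(y)+\Theta_t(y')\big)\mathcal D_t(Z). \tag{18}
$$
*If $Y$ satisfies (12), then $\Theta_t(Y)\le C(\eta+\lambda^{-3}\psi_t^2)$.*

*Proof.* Apply the mean value formula, and write $\Theta=\Theta_t(y)+\Theta_t(y')$. There are four contributions to $N_t$.

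- For $g$ and $r\le1$, oddness gives $|\partial_xg(r,x)-a(r)|\le Cx^2r_\lambda^{-1-3\gamma}$.
- For $g$ and $r\ge1$, replacing the paths by their regularizations changes $\partial_xg$ by at most $C\Theta r^{\nu-1-2\gamma}$.
- For $\tilde g$, the derivative is at most $C\lambda^2r_\lambda^{-3\gamma}$, whose integral over $[0,1]$ is at most $C\eta$.
- For $f$, the error is at most $C\Theta(1+t)^{-2\gamma}|Z_t|$, and $Z_t=\nabla_rZ_t$ for $r\ge t$.

By the choice of $\beta$, each contribution is at most $C\Theta\mathcal D_t(Z)$.

Now let $y=Y$. If $z_n<Y_n$, then $z_n=z_m+C_1\delta(n-m)^\gamma$ for some $m<n$. Iterate until reaching an index $m$ with $z_m\ge Y_m$. By subadditivity,
$$z_n\ge Y_m+C_1\delta(n-m)^\gamma\ge Y_n-C_1\psi_n.$$
The case $z_n>Y_n$ is symmetric. Hence $|Y_t-\hat Y_t|\le C(\delta+\psi_t)$, and by (10) the supremum in $\Theta_t(Y)$ is at most $C(\delta+\psi_t)$. By (12), the integral in $\Theta_t(Y)$ is at most $C(\delta^2/\lambda+\lambda^{-3}\psi_t^2)$. ∎

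Set $Q(t,r)=0$ for $t<0$, and for $t\ge0$ set
$$
Q(t,r)=\begin{cases}(1+r)^{\gamma+2\beta}(1+t)^{-p},&r\le t/2,\\(1+t)^{\gamma+\beta-1}+(1+t-r)^{\gamma+\beta-1}\mathbf 1_{\{r\le t\}},&r>t/2.\end{cases}
$$

**Lemma 5.** *Suppose that the paths $Z,S$ satisfy $dZ+(\mathcal A+\mathcal J)Z\,dt=dS$. Let $s_j=\sup_{[j,j+1]}|S-S_j|$. Then*
$$
|\nabla_rZ_t|\le C\sum_{j<t}Q(t-j,r)s_j,\qquad\mathcal D_t(Z)\le C\sum_{j<t}(1+t-j)^{-p}s_j. \tag{19}
$$

*Proof.* The second bound follows by integrating the first. The bounds (17) persist when the origin of time is moved forward. By linearity we may therefore assume that $s_0=1$ and that all other $s_j$ vanish.

Let $[u]_\sigma$ be the least constant such that
$$
|u_t|\le[u]_\sigma(1+t)^{\sigma-p},\qquad|\nabla_du_t|\le[u]_\sigma(1+d)^\sigma(1+t)^{-p}\qquad(0\le d\le t/2).
$$
We need $[Z]_{\gamma+2\beta}\le C$. By Lemma 1, $Z=F*dS-F*\mathcal JZ$, and an integration by parts gives $[F*dS]_{\gamma+2\beta}\le C$. It is enough to prove
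$$
[F*u]_{\gamma+2\beta}\le C[u]_{2\beta},\qquad[\mathcal JZ]_{2\beta}\le C\eta[Z]_{\gamma+2\beta}. \tag{20}
$$
Indeed, these estimates also hold on bounded time intervals, where the norms are finite, so the second term can be absorbed.

Normalize the norms on the right of (20) to one. The bounds on the values of $F*u$ and $\mathcal JZ$ follow by direct integration, using $|\nabla_rZ_t|\le Q(t,r)$ for the latter. They imply the bounds on increments unless $t\ge8$ and $d\le t/8$, which we now assume.

For the first estimate, write
$$\nabla_d(F*u)_t=\int_0^t(F(v)-F(v-d))u_{t-v}dv.$$
On $v\le t/2$, split $u_{t-v}=u_t-\nabla_vu_t$.

- The term $u_t$ contributes at most $|u_t|\int_{t/2-d}^{t/2}F\le Cd\,t^{\gamma+\beta-2}$.
- The range $v\ge t/2$ obeys the same bound, by the estimate on $F'$.
- The rest is at most $Ct^{-p}\int_0^\infty|F(v)-F(v-d)|(1+v)^{2\beta}dv$.

Each of these is at most $C(1+d)^{\gamma+2\beta}t^{-p}$.

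For the second estimate, we must bound $|\nabla_d(\mathcal JZ)_t|$ by $C\eta(1+d)^{2\beta}t^{-p}$. For the term $J_0Z$ and for the range $r\le1+d$, this is immediate from (17). For $r>1+d$, the change in the coefficient contributes at most
$$C\eta\,d^\gamma\int_{1+d}^\infty r^{-1-2\gamma}Q(t-d,r)dr\le C\eta(1+d)^{2\beta}t^{-p}.$$
Since $\nabla_rZ_t-\nabla_rZ_{t-d}=\nabla_dZ_t-\nabla_dZ_{t-r}$, the change in the increment contributes at most
$$C\eta\int_{1+d}^\infty r^{-1-\gamma}\big(Q(t,d)+Q(t-r,d)\big)dr.$$
For $r\le t/2$ we have $Q(t-r,d)\le CQ(t,d)$. For $r>t/2$ we use $\int Q(v,d)dv\le C(1+d)^{\gamma+\beta}$. The required bound follows. ∎

We now construct two pairs of solutions $(Y,Y')$, driven by $b,b'$. Fix an integer $n_0\ge1$.

**(I)** Both solve (3). The noises agree up to time $n_0-1$ and have independent increments on block $n_0-1$.

**(II)** Up to time $n_0$, $Y$ solves (3) and $Y'=b'=0$. Afterwards both solve (3) with $f=0$. For this pair, $\mathcal J$ and $N$ are defined with $f=0$.

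Put $Z=Y'-Y$ and define $S$ and $s_j$ as in Lemma 5. Then $dS=\lambda\,d(b'-b)+N_tdt$. For pair (II) there is an additional drift, bounded by $C\lambda$, before time $n_0$.

It remains to specify the joint law on a block $n\ge n_0$. Let $Z^*$ continue the past of $Z$ across this block by solving $dZ^*+(\mathcal A+\mathcal J)Z^*dt=0$. It is $\mathcal G_n$-measurable, because the coefficients of $\mathcal J$ are. We use the maximal coupling of the conditional laws of $Y$ and $Y'-Z^*$ on the block. Let $\mathsf F_n$ be the event that these two paths differ, which we call a *failure*. Outside $\mathsf F_n$ we have $s_n=0$.

**Lemma 6.** *For both pairs, $\|s_j\|_q\le C_q\lambda$ for all $j$. For pair (I), $s_j=0$ when $j<n_0-1$, and*
$$
\big\|E[s_j|\mathcal G_{n_0}]\big\|_q\le C_q\lambda\,\pi_{j-n_0+1},\qquad j\ge n_0-1. \tag{21}
$$
*For pair (II), $E\mathcal D_t(Z)\le C(1+t-n_0)^{-\beta}$ for $t\ge n_0$.*

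*Proof.* Put $\mathcal N_n=\sum_{j<n}\pi_{n-j}s_j$. Let $O_n$ be one plus the oscillations of $b$ and $b'$ on block $n$. On a good block, (18) and (19) give $s_n\le C\lambda O_n+C\eta(\mathcal N_n+s_n)$. In a zone we use instead (9) and the bound $\mathcal D_t(Z)\le C(\delta+\psi_t)$, which follows from (12). Thus
$$
s_n\le C\lambda O_n+C\eta\mathcal N_n\ \text{ on a good block},\qquad s_n\le C\lambda^{-3}\ell_n^2\ \text{ in a zone}. \tag{22}
$$
Lemma 2(b) and induction give $\|s_n\|_q\le C_q\lambda$.

*Failure in one block.* Condition on $\mathcal G_n$, with $n\ge n_0$. The process $y=Y'-Z^*$ solves the same equation as $Y$, with the extra drift $N_t$ evaluated at $(y,y+Z^*)$. This drift is bounded, given the past. Let $L_t$ be the Girsanov density of the law of $y$ with respect to that of $Y$. Itô's formula gives
$$
E\big(1-\sqrt{L_{n+1}}\big)^2=\frac1{4\lambda^2}\int_n^{n+1}E\big[\sqrt{L_t}\,N_t^2\big]dt,
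$$
where $N_t$ is now evaluated at $(Y,Y+Z^*)$. By (19), $\mathcal D_t(Z^*)\le C\mathcal N_n$. By Cauchy–Schwarz,
$$
E\big[\sqrt{L_t}\big(\Theta_t(Y)^2+\Theta_t(Y+Z^*)^2\big)\big]\le\|\Theta_t(Y)\|_4^2+\|\Theta_t(Y')\|_4^2.
$$
The right side is at most $C(\eta+\lambda^{-3}\psi_n^2)^2$, by Lemma 4 and $\psi_t\le\psi_n+\chi_n$.

Let $\Upsilon\ge0$ be a function of $b$ on the block. In the maximal coupling, $E[\Upsilon\mathbf 1_{\mathsf F_n}]=E[\Upsilon(1-L_{n+1})_+]$. Since $(1-L)_+\le2|1-\sqrt L|$,
$$
E[\Upsilon\mathbf 1_{\mathsf F_n}|\mathcal G_n]\le C\lambda^{-1}(\eta+\lambda^{-3}\psi_n^2)\,\mathcal N_n\|\Upsilon\|_2. \tag{23}
$$
The same holds for functions of $b'$, by symmetry of the Hellinger distance. Together with (22) this gives
$$
E[s_n\mathbf 1_{\{\text{block }n\text{ good}\}}|\mathcal G_n]\le C\eta\mathcal N_n. \tag{24}
$$

*Failure in a zone.* We claim that on $\{\psi_n=0\}$, for $n\ge n_0$,
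$$
E\big[\ell_n^4\,\mathbf 1_{\{\text{a zone starts at }n\text{ and contains a failure}\}}\,\big|\,\mathcal G_n\big]\le O(\lambda^\infty)\mathcal N_n. \tag{25}
$$
Decompose according to the block $j$ of the first failure.

For $j=n$, condition on $\mathcal G_{n+1}$ and use (11) to replace $\ell_n^4$ by $C(1+\chi_n/\lambda)^{11}\mathbf 1_{\{\chi_n>0\}}$. This is bounded by a function of $b$ plus a function of $b'$, each with $L^2$ norm $O(\lambda^\infty)$. So (23) applies.

For $j>n$, the event that the zone contains block $j$ and has had no earlier failure belongs to $\mathcal G_j$. On this event $\mathcal N_j\le\mathcal N_n$ and $\Psi_{j+1}\le\Psi_j+\chi_j$. So (11) and (23) give
$$
E[\ell_n^4\mathbf 1_{\mathsf F_j}|\mathcal G_j]\le C\lambda^{-4}(1+j-n+\Psi_j/\lambda)^{13}\mathcal N_n\le C\lambda^{-17}\ell_n^{13}\mathcal N_n.
$$
There are at most $\ell_n$ such indices $j$. Summing and using Lemma 2(b) proves (25).

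*Summation.* If block $j$ lies in a zone starting at $n$, then $s_j\le C\lambda^{-3}\ell_n^4\pi_{j-n}$ by (22). If moreover $n\ge n_0$, then $s_j=0$ unless the zone contains a failure. Put
$$m_j=E[s_j|\mathcal G_{n_0}],\qquad m_j^0=E[s_j\mathbf 1_{\{j<n_0^+\}}|\mathcal G_{n_0}].$$
By (24) and (25), $m\le m^0+C\eta\,\pi*\pi*m$. As $\pi*\pi\le C\pi$ and $\eta$ is small, iteration gives $m\le C\pi*m^0$.

For $j<n_0$ we have $m^0_j=s_j$. If $n_0\le j<n_0^+$, then blocks $j$ and $n_0-1$ lie in the same zone. Hence $\|m_j^0\|_q\le C_q\lambda\pi_{j-n_0}$ for $j\ge n_0$, by (22) and Lemma 2(b). This proves (21). For pair (II), use (19) and $\sum_{i\ge L}\pi_i\le C(1+L)^{-\beta}$. ∎

## 4 Proof of Theorem 3

Let $P_j=E[\,\cdot\,|\mathcal F_{j+1}]-E[\,\cdot\,|\mathcal F_j]$. For pair (I) with $n_0=j+1$, and any integrable functional $\Phi$,
$$
P_j\Phi(Y)=E[\Phi(Y)-\Phi(Y')|\mathcal F_{j+1}]. \tag{26}
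$$
Odd functionals of $Y$ are centered, by symmetry. For them, Burkholder's inequality gives $\|\Phi\|_q^2\le C_q\sum_j\|P_j\Phi\|_q^2$.

**Step 1: a first moment bound.** By (19), (21) and (26),
$$\|P_j\nabla_rY_t\|_q\le C_q\lambda\sum_{i\ge j}\pi_{i-j}Q(t-i,r).$$
Since $\sum_iQ(t-i,r)^2\le C(1+r)^{2\gamma-1+2\beta}$, Young's inequality yields
$$
\|\nabla_rY_t\|_q\le C_q\lambda(1+r)^{\gamma-\frac12+\beta}. \tag{27}
$$
By (4), it follows that
$$
\|f(t,Y_t)\|_q\le C_q(1+t)^{\frac12-2\gamma+\beta}. \tag{28}
$$

**Step 2: proof of (7).** Put $\Xi_t(y)=\Theta_t(y)+\sup_{r\ge1}r^{3\beta-\gamma}|\nabla_ry_t|$. Argue as in Lemma 4, now using $|\partial_xg(r,x)-a(r)|\le C|x|r^{-1-2\gamma}$ for $r\ge1$. This gives
$$
|R_t(y')-R_t(y)|\le C\big(\Xi_t(y)+\Xi_t(y')\big)\mathcal D_t(y'-y). \tag{29}
$$
By (12), (27) and Lemma 2, the supremum in $\Xi_t(Y)$ restricted to $r\in[i,i+1]$ has $L^q$ norm at most $C_q\eta\,i^{4\beta-1/2}$. Summing $q$-th powers for large $q$ gives $\|\Xi_t(Y)\|_q\le C_q\eta$.

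For $t>j$, insert (29) into (26). Split according to whether $\Xi_t(Y)+\Xi_t(Y')$ exceeds $\eta(1+t-j)^{\beta/2}$. Below this threshold use (19) and (21). Above it use Hölder's inequality, $\|\mathcal D_t(Z)\|_{2q}\le C_q\lambda$, and a high moment of $\Xi_t$. We obtain
$$
\|P_jR_t(Y)\|_q\le C_q\lambda\eta(1+t-j)^{-1-\beta/2}. \tag{30}
$$
For $t\le j$ the projection vanishes. The kernel in (30) is integrable, so the inequalities of Burkholder and Young give (7).

**Step 3: a law of large numbers.** Let $M$ be an integer, let $\Phi$ be bounded and Lipschitz on $\mathcal C[0,M]$, and put $\Phi_n=\Phi(Y_{n+\cdot}-Y_n)$. Let $\bar\Phi_L$ be the expectation of $\Phi_L$ for equation (3) with $f=0$.

Given $\mathcal F_n$, compare the law of $Y$ on $[n,n+L+M]$ with the law obtained by switching $f$ off at time $n$. The relative entropy has expectation
$$\frac1{2\lambda^2}\int_n^{n+L+M}Ef(t,Y_t)^2dt,$$
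which tends to zero as $n\to\infty$ by (28). Pinsker's inequality and pair (II), with $n_0=n$, then give
$$
\limsup_{n\to\infty}E\big|E[\Phi_{n+L}|\mathcal F_n]-\bar\Phi_L\big|\le C_\Phi L^{-\beta}.
$$
Letting $L\to\infty$, we see that $E\Phi_n$ converges and that $\operatorname{Cov}(\Phi_m,\Phi_n)\to0$ as $n-m\to\infty$. Consequently, weighted averages of the $\Phi_n$ converge in $L^2$ to $\lim E\Phi_n$ whenever the largest weight tends to zero.

Now fix an integer $L$ and put $\Delta_k=V_{(k+1)L}-V_{kL}$. By (6), $\lambda\Delta_k$ is an increment of $Y$ plus the integral of $\mathcal AY-f$. The $f$ term tends to zero by (28). By (27), restricting the integral in $\mathcal A$ to $r\le M$ gives an $L^4$ error that tends to zero as $M\to\infty$, uniformly in $k$.

After truncating the square, the preceding conclusions therefore extend to $\Delta_k^2$, with convergence in $L^1$. We write $\lim_kE\Delta_k^2=LD_L$.

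**Step 4: the central limit theorem.** By (7) and scaling we may take $v=1$. Let $c_k=c_k(T,L)$ be the average of $\phi_T$ on $[kL,(k+1)L]$. By (8), the associated step function differs from $\phi_T$ by $o(1)$ in $L^2$. Also $L\sum c_k^2\to1$ and $\max|c_k|\to0$. By (7), we may replace $\int\phi_TdV$ by $\sum c_k\Delta_k$.

Put $v_n=V_{n+1}-V_n$, and let $P_j=0$ for $j<0$. Then
$$E[\Delta_k|\mathcal F_{kL}]=\sum_{i\ge1}\ \sum_{kL\le n<kL+(i\wedge L)}P_{n-i}v_n.$$
For fixed $i$ the terms are orthogonal. So (30) gives, for arbitrary coefficients,
$$
\Big\|\sum_kc_kE[\Delta_k|\mathcal F_{kL}]\Big\|_2\le C\sum_{i\ge1}i^{-1-\beta/2}\Big((i\wedge L)\sum_kc_k^2\Big)^{1/2}\le CL^{-\beta/2}\Big(L\sum_kc_k^2\Big)^{1/2}.
$$
Let $d_k=\Delta_k-E[\Delta_k|\mathcal F_{kL}]$. Applying this bound to a single $k$ gives $E|d_k^2-\Delta_k^2|\le CL^{1-\beta/2}$. Together with Step 3,
$$
\limsup_{T\to\infty}\Big(\Big\|\int\phi_TdV-\sum c_kd_k\Big\|_2+E\Big|\sum c_k^2d_k^2-D_L\Big|\Big)\le CL^{-\beta/2}.
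$$
Hence all limit points of $E(\int\phi_TdV)^2$ lie within $CL^{-\beta/2}$ of $D_L$. It follows that $D_L$ has a limit $D$, and $|\sqrt D-1|\le C\eta$ by (7).

For fixed $L$ we have $\sum c_k^4Ed_k^4\to0$. Let $L=L(T)$ tend to infinity slowly enough. The martingale differences $c_kd_k$ then satisfy $\sum c_k^2d_k^2\to D$ in probability and $E\max_kc_k^2d_k^2\to0$. These conditions imply that their sum converges to $N(0,D)$ [8, Theorem 3.2]. The moments converge by (7).

**Step 5: $D\ge1$.** Put $y_t=\int_0^tF$, so that $\dot y+\mathcal Ay=1$ on $\mathbb R_+$. By (6), $V_T$ is a functional of $Y$. Apply Girsanov's formula to the shift $Y+\epsilon y$ and differentiate at $\epsilon=0$, which is allowed by (4). The result is
$$
E\int_0^T(1+u_t)dt=E\Big[V_T\int_0^T(1+u_t+R'_t)db_t\Big].
$$
Here $u_t=-\partial_xf(t,Y_t)y_t$, and $R'_t$ is the derivative of $R_t$ at $Y$ in the direction $y$.

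As in (29), $|R_t'|\le C\Xi_t(Y)\mathcal D_t(y)$. Lemma 1 and dominated convergence give $\mathcal D_t(y)\to0$, so $R'_t\to0$ in $L^2$.

If $\gamma>1/2$, then $u_t\to0$ uniformly, by (4). If $\gamma=1/2$, then $u_t=\lambda^2G(t,Y_t)y_t$ is bounded and, by (27), converges in probability to a positive constant. Call the limit $u\ge0$ in either case. Dividing by $T$ and using Cauchy–Schwarz gives $1+u\le\sqrt D(1+u)$. ∎

## 5 Proof of Theorem 1

Constants in moment bounds may now depend on $\lambda$. By (6) and Lemma 1,
$$
X_\lambda(t)=U_t+\frac1\lambda\int_0^tF(t-s)f(s,Y_s)ds,\qquad U_t=\int_0^tF(t-s)dV_s. \tag{31}
$$

**The case $\gamma>1/2$.** For $s\ge0$, let $\phi_T(s)=T^{1/2-\gamma}\sum_ic_iF(Tt_i-s)$. By Lemma 1 and dominated convergence,
$$\sqrt T\,\phi_T(Ts)\to\frac{\sin\pi\gamma}{\pi c(\gamma)}\sum_ic_i(t_i-s)^{\gamma-1}\mathbf 1_{\{s<t_i\}}\quad\text{in }L^2(\mathbb R_+).$$
So (8) holds, and Theorem 3 gives the finite dimensional convergence of $T^{1/2-\gamma}U_{T\cdot}$ to $\sqrt D\mathcal Z$.

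By (28), the function $s\mapsto\|f(s,Y_s)\|_q$ is square integrable. Since $|\phi_T|\to0$ weakly in $L^2$, the second term of (31) is negligible in every $L^q$. The same square integrability and (7) give
$$
\|X_\lambda(t)-X_\lambda(s)\|_q\le C_q\|F(t-\cdot)-F(s-\cdot)\|\le C_q|t-s|^{\gamma-1/2}.
$$
Kolmogorov's criterion gives tightness.

**The case $\gamma=1/2$.** We first show that $X_\lambda-U$ is bounded in $L^q$. Recall that $f=-\lambda^2H$. For $s\ge1$ we have $|H(s,x)-G(s,0)x|\le C|x|^3s^{-3/2}$. By (27), the $L^q$ norm of this error at $x=Y_s$ is integrable in $s$. Hence
$$
X_\lambda-U=-\mathcal TU-\mathcal T(X_\lambda-U)+O(1)\ \text{ in }L^q,\qquad\mathcal Ty(t)=\lambda^2\int_0^tF(t-s)G(s,0)y_sds.
$$
The kernel of $\mathcal T$ is at most $C\lambda^2(t-s)^{-1/2}s^{-1/2}$, with $C$ independent of $\lambda$. Its mass is therefore less than $1/2$.

By Fubini's theorem, $\mathcal TU(t)=\int_0^t\phi(u)dV_u$, where
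$$
0\le\phi(u)\le C\int_u^t(t-s)^{-1/2}s^{-1/2}(s-u)^{-1/2}ds\le C(tu)^{-1/4}.
$$
So $\|\phi\|\le C$, and $\mathcal TU$ is bounded in $L^q$ by (7). It follows that $\sup_t\|X_\lambda(t)-U_t\|_q<\infty$.

Now take $\phi_T(s)=(\log T)^{-1/2}\sum_ic_iF(Tt_i-s)$ for $s\ge0$. Since $c(1/2)=(2\pi)^{-1/2}$, Lemma 1 gives
$$\int_0^{Tt_i}F^2\sim\frac2{\pi\theta^2}\log T,$$
while the cross terms stay bounded. The second condition in (8) holds because $F$ is bounded and monotone. Theorem 3 completes the proof. ∎

## 6 Proof of Theorem 2

Write $\sigma=\lambda^{1/(2\gamma)}$ and $\alpha=\lambda^{1/\gamma-1}$. Constants may depend on $\lambda$. For $0<\gamma<1/2$, the Mittag-Leffler function has the representation [5]
$$
\hat\rho_t(k)=\int_0^\infty e^{-\mu|k|^{1/\gamma}t}m(d\mu),\qquad m(d\mu)=\frac{\sin2\pi\gamma}\pi\,\frac{\mu^{2\gamma-1}d\mu}{\mu^{4\gamma}+2\mu^{2\gamma}\cos2\pi\gamma+1},
$$
where $m$ is a probability measure. Put $z=\mu|k|^{1/\gamma}$ and
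$$
y_t=\int_0^te^{-z(t-s)}e^{-ikX(s)}dX(s),\qquad dM=\frac1{2\pi}|\hat\varphi(k)|^2dk\,m(d\mu).
$$
Then $\langle\varphi_X,h\rangle=-\int\operatorname{Re}(y_te^{ikX})dM$. By Itô's formula,
$$d|y_t|^2=(\sigma^2-2z|y_t|^2)dt+2\operatorname{Re}(y_te^{ikX})dX.$$
Take expectations, drop the term containing $z$, and integrate against the finite measure $M$. The drift of $X$ contributes $-2\alpha E\langle\varphi_X,h\rangle^2\le0$. We get the energy inequality
$$
\int E|y_t|^2dM\le\sigma^2\|\varphi\|^2t. \tag{32}
$$
The exchanges of integrals are justified because the drift is bounded on bounded time intervals (Appendix A).

Let $I_T(k)=\int_0^Te^{-ikX}dX=y_T+z\int_0^Ty_tdt$. For $z\le1/T$,
$$E|I_T|^2\le2E|y_T|^2+\frac2T\int_0^TE|y_t|^2dt.$$
For given $k$, the set $\{\mu:z\le1/T\}$ has $m$-measure at least $c/(1+T^{2\gamma}k^2)$. Choose $k_0>0$ with $|\hat\varphi|\ge1/2$ on $[-k_0,k_0]$. Then (32) gives
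$$
\int_{|k|\le k_0}\frac{E|I_T(k)|^2}{1+T^{2\gamma}k^2}dk\le CT. \tag{33}
$$

Let $\mathcal O_T=T^{-1}\int_0^T\delta_{X(t)}dt$ be the occupation measure. Itô's formula for $e^{-ikX}$ gives
$$
\tfrac12\sigma^2k^2T\,|\hat{\mathcal O}_T(k)|\le2+|k||I_T(k)|.
$$
Use $|\hat{\mathcal O}_T|\le1$ for $|k|\le T^{-1/3}$, and this inequality together with (33) for larger $|k|$. We obtain
$$
E\int_{|k|\le k_0}|\hat{\mathcal O}_T|^2dk\le CT^{-1/3}+CT^{-1}(T^{2/3}+T^{2\gamma})\le CT^{-\gamma_*}.
$$
Bounding the indicator of an interval by a multiple of a Fejér kernel gives Esseen's inequality,
$$\sup_x\mathcal O_T([x-L,x+L])\le CL\int_{|k|\le k_0/L}|\hat{\mathcal O}_T|dk.$$
Cauchy–Schwarz now proves the first assertion. For the second, take $L=cT^{\gamma_*}$ with $c$ so small that $E\mathcal O_T([-L,L])\le1/2$. ∎

## A The path equation: existence and uniqueness

Define $G$ and $H$ as in Section 2, now for any $\gamma\in(0,1)$ and $\lambda>0$. Put $Y=\lambda X_\lambda$ and $b_t=\lambda^{1/(2\gamma)}w(\lambda^{-1/\gamma}t)$. By scaling, (2) says that $Y$ has martingale part $\lambda b$, and that its drift is the continuous field
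$$x\mapsto-\int_0^tG(t-s,x-Y_s)dY_s$$
evaluated at $x=Y_t$. For deterministic $x$, Itô's formula gives
$$
\int_0^tG(t-s,x-Y_s)dY_s=H(t,x)-H(0,x-Y_t)+\int_0^t\Big(-\partial_rH+\frac{\lambda^2}2\partial_xG\Big)(t-s,x-Y_s)ds.
$$
For $\gamma<1/2$ we use here the locally integrable bound $|\partial_r\hat\rho_r(k)|\le Ck^2r^{2\gamma-1}$.

The right side is continuous in $x$, so we may substitute $x=Y_t$. The resulting drift is bounded, and Lipschitz in the supremum norm, on bounded time intervals. Picard iteration gives a unique global strong solution. Reading the identity backwards shows that it solves (2).

For $\gamma\ge1/2$, write $H(t,Y_t)=-\int_t^\infty\partial_rH(r,\nabla_rY_t)dr$. Extend the integral of $\partial_xG$ to all $r>0$, which produces the correction $f$. This gives (3), once we use $\partial_rH=\frac12\partial_xG$ in the case $\gamma=1/2$.

## B The diffusive system at $\lambda=1$

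**Proposition.** *For (1) with $\lambda=1$ and any $\alpha>0$, $T^{-1/4}X(T)$ converges in law to a centered Gaussian of variance $\alpha^{-1}\sqrt{\pi/2}$.*

*Proof.* At $\lambda=1$ the two memory terms in Appendix A cancel, leaving $dX=dw-\alpha H(t,X)dt$.

We have $xH(t,x)\ge0$. Also $|H(t,x)|\ge c\min\{1,|x|T^{-1/2}\}$ for $t\le T$, once $|x|$ exceeds a constant. For large $T$, the generator applied to $\Phi(x)=\cosh(xT^{-1/4})$ is therefore at most $T^{-1/2}(C-\Phi)$ on the time interval $[0,T]$. It follows that $\|X(t)\|_q\le C_q(1+t)^{1/4}$, and hence
$$\|H(t,X(t))-G(t,0)X(t)\|_2\le C(1+t)^{-3/4}.$$
Variation of constants gives
$$X(T)=\int_0^T\exp\Big(-\alpha\int_s^TG(u,0)du\Big)dw(s)+O(T^{-1/4})\quad\text{in }L^2.$$
Since $G(t,0)\sim(2\pi t)^{-1/2}$, the Gaussian integral has variance asymptotic to $\sqrt{2\pi T}/(2\alpha)$. ∎
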